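\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{keylem}{Key Lemma}
\theoremstyle{definition}
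\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Full level structures on triples of roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write down equations for full level structures on $\mu_N^g$, and prove that for $g=3$ and every $N$ they define a scheme that is flat over $\Z$. The two definitions known for $\mu_p\times\mu_p$ both fail to be flat as soon as $g\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
A homomorphism $(\Z/N\Z)^g\to\mu_N^g$ is a $g\times g$ matrix of $N$-th roots of unity. Over $\Z[1/N]$, the isomorphisms form a closed subscheme of the scheme of all such matrices, and its closure is its only flat extension to a closed subscheme over $\Z$. Taking a closure does not tell us which matrices should count as bases over a ring where $N$ is not a unit. For that one needs generators of the ideal. This is the problem of full level structures, as posed in \cite{W} and \cite[Section 1.1]{KW}, for the group $\mu_N^g$.

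\subsection{Previous results}
For subgroups of smooth curves, and so for $g=1$, the problem is solved by Drinfeld level structures \cite{KM}. The extension proposed by Katz and Mazur is not flat for $\mu_p^2$ \cite[Appendix]{CN}. Wake \cite{W} solved the case of $\mu_p^2$ by asking that all non-trivial combinations of the rows, and of the columns, be primitive. He also showed that it is equivalent to impose the Katz--Mazur condition on a homomorphism and on its Cartier dual. This is called the KM+D condition.

Kottwitz and Wake \cite{KW} extended primitivity to all finite flat commutative group schemes. Guan \cite{G} extended Wake's theorem to $G\times G$, where $G$ has order $p$ or is a truncated $p$-divisible group of height one. Frimu \cite{F} constructed a flat moduli problem of a different kind, which lies over the moduli problem of $\Gamma_0(p)$-structures.

The case of $\mu_p^3$ is left open in \cite[Section 7]{G}. Guan proposes there a set of conditions on $2\times3$ submatrices, which is the closest precursor of our definition. On numerical evidence he reports that these conditions do not suffice, finding rank $169$ instead of $168$ for $p=2$. On our reading his conditions imply ours, so this figure conflicts with Theorem \ref{main}. We treat $p=2$ by a short hand calculation, and show in Remark \ref{169} that $169$ is exactly the rank obtained if the group law of $\mu_2$ is replaced by the additive law. We do not know whether this is the source of the discrepancy.

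\subsection{Result}
Call a homomorphism $(\Z/p\Z)^g\to\mu_p^g$ \emph{full} if, after any change of bases, each $a\times b$ submatrix with $a+b=g+1$ is a primitive point of $\mu_p^{ab}$. For $g=2$ these submatrices are the rows and columns. For $g=3$ there are also the $2\times2$ submatrices. The precise definition, for any level, is in Section \ref{sec:def}.

\begin{thm}\label{main}
For every $N\ge1$, the scheme $\uHom^\full_\Z((\Z/N\Z)^3,\mu_N^3)$ is finite and flat over $\Z$, of rank $\#\GL_3(\Z/N\Z)$. It is the closure of the scheme of isomorphisms over $\Z[1/N]$.
\end{thm}

The additional equations cannot be avoided.

\begin{thm}\label{sharp}
Let $g\ge3$ and let $p$ be a prime.
\begin{enumerate}
\item If the equations of any one shape $a\times b$ are left out of the definition of $\uHom^\full_\Z((\Z/p\Z)^g,\mu_p^g)$, the resulting scheme is not flat over $\Z$. Neither is the scheme defined by rows and columns alone.
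\item The scheme $\uHom^{\mathrm{KM+D}}_\Z((\Z/p\Z)^g,\mu_p^g)$ is not flat over $\Z$.
\end{enumerate}
\end{thm}

\begin{rem}
One would like Theorem \ref{main} for every $g$. We can neither prove nor disprove it for $g\ge4$. Our proof uses the tilting modules of $\GL_{g-1}$, and a multiplicity-one statement (Lemma \ref{rare}) that we have only for $g=3$.
\end{rem}

\subsection{Acknowledgments}
Primitivity is taken from \cite{W,KW}, and the passage from level $p$ to level $p^r$ from \cite{KW,G}. The use of monomial bases and Stickelberger's theorem to study incidence maps follows Chandler, Sin and Xiang \cite{CSX}. Composition factors of tensor products of truncated symmetric powers are studied in general by Donkin and Geranios \cite{DG}. Lemmas \ref{forbid} and \ref{mult} belong to that subject, and we prove them in the form we need.

\section{Full homomorphisms}\label{sec:def}

\subsection{Primitive blocks}
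Let $k=\F_p$, let $V=W=k^g$, and let $M=V\otimes W$ be the additive group of $g\times g$ matrices. The coordinate ring of $\uHom_\Z((\Z/p\Z)^g,\mu_p^g)$ is the group ring $\Z[M]$. A \emph{block of shape $a\times b$} is a subgroup $B=V'\otimes W'$, where $\dim V'=a$, $\dim W'=b$ and $a+b=g+1$. Put $n_B=\sum_{A\in B}[A]$. In suitable bases, with $(h_{ij})$ the universal homomorphism,
\[
n_B=\prod_{i\le a,\ j\le b}\Phi_p(h_{ij}),\qquad \Phi_p(t)=1+t+\dots+t^{p-1}.
\]
So the equation $n_B=0$ says that this submatrix is primitive (``non-null'' in \cite{KW}).

\begin{defn}
The scheme $\uHom^\full_\Z((\Z/p\Z)^g,\mu_p^g)$ is defined by the equations $n_B=0$ for all blocks $B$. A homomorphism $(h_{ij}):(\Z/N\Z)^g\to\mu_N^g$ is full if $(h_{ij}^{N/p})$ is full for every prime $p\mid N$.
\end{defn}

\begin{prop}\label{generic}
Over $\Z[1/p]$, the blocks of any one shape cut out the scheme of isomorphisms $(\Z/p\Z)^g\to\mu_p^g$.
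\end{prop}
\begin{proof}
Geometric points are bilinear forms $Z$ on $V\times W$, and $n_B(Z)\neq0$ if and only if $Z$ vanishes on $B$. A non-degenerate form vanishes on no block. If $Z$ is degenerate, take $W'$ of dimension $b$ meeting its kernel. The orthogonal of $W'$ then has dimension at least $a$.
\end{proof}

\subsection{Fourier transforms}\label{fourier}
We identify $\Z_p[M]$ with the functions on $M$, and likewise for other finite sets. From now on, products in $\Z_p[M]$ refer to \emph{matrix multiplication}, and we speak of \emph{translation} for the group ring structure.

Let $p$ be odd. Fix a non-trivial character $\psi$ of $k$, and use it to define unnormalized Fourier transforms. Let $\omega$ be the Teichm\"uller character, with $\omega(0)=0$, and let $\varpi=\sum_{t\ne0}\omega(t)^{-1}\psi(t)$. Then $\varpi^{p-1}\in p\Z_p^\times$. We use two standard consequences of Stickelberger's theorem.
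\begin{itemize}
\item Put $m_0=1$, $m_c=\omega^c$ for $0<c<p-1$, and $m_{p-1}=1-\omega^{p-1}$. The transform of $m_c$ is a unit times $\varpi^{p-1-c}m_{p-1-c}$.
\item The transforms of elements of $\Z_p[k^n]$ are the polynomials over $\Z_p$ in the functions $\varpi\omega(z_1),\dots,\varpi\omega(z_n)$.
\end{itemize}

\subsection{Group actions}
Composition factors of a lattice mean those of its reduction modulo $p$. An \emph{idempotent for} a simple module $L$ over a finite $\Z_p$-algebra is a primitive idempotent that does not kill $L$. It kills exactly those finitely generated modules in which $L$ does not occur.

Write $L(\lambda)$ for the simple $\GL_n$-module attached to a partition $\lambda$, and $\Delta(\lambda)$ for the Weyl module. Call $\lambda$ \emph{restricted} if $\lambda_n$ and all $\lambda_i-\lambda_{i+1}$ are less than $p$. Write $\bar S$ for the symmetric algebra modulo $p$-th powers. We use the general theory in \cite{J}, and the following facts.
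\begin{itemize}
\item[(R1)] The restricted $L(\lambda)$ are the simple modules of the monoid $M_n(k)$ \cite{HK}. Singular matrices act by zero exactly when $\lambda_n>0$. These modules stay simple over $\GL_n(k)$, where the only coincidences are $L(\lambda)\cong L(\lambda)\otimes\det^{p-1}$ for $\lambda_n=0$.
\item[(R2)] In a simple $\GL_n(k)$-module, the invariants of the unipotent radical of a standard parabolic form the simple module of the Levi subgroup with the same highest weight \cite{S}. By Frobenius reciprocity, this determines the head and socle of a parabolically induced module.
\item[(R3)] For $n=3$ and $1\le c\le p-1$, the modules $\Delta(c,0,0)$ and $\Delta(p-1+c,p-1,0)$ are simple. The factors of $\Delta(p-1,c,0)$ are $L(p-1,c,0)$ and, if $c<p-1$, $L(p-2,c,1)$ \cite{J,H}.
\item[(R4)] A function $\bP^n(k)\to k$ sums to zero on all linear subspaces of dimension $j$ if and only if it is a combination of differences of indicator functions of linear subspaces of codimension $j$ \cite{BS}.
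\item[(R5)] The Capelli element of $\mathfrak{gl}_n$ kills $\Sym(k^n\otimes k^{n-1})$, and acts on a highest weight vector of weight $\lambda$ by $\prod_i(\lambda_i+n-i)$ \cite{HU}.
\end{itemize}

Both $k[M_{n\times2}(k)]$ and the space of functions on $M_{n\times2}(k)$, with the action $(Bf)(X)=f(B^tX)$, have filtrations with associated graded $\bar S(k^n\otimes k^2)$. All weights of this module have entries at most $2p-2$. By Steinberg's tensor product theorem, its algebraic composition factors are therefore of the form
\begin{equation}\label{twist}
L(\nu)\otimes(\Lambda^jk^n)^{(1)},\qquad \nu\text{ restricted},\quad \nu_1\le p-2\text{ if }j>0.
\end{equation}
Over $k$ the Frobenius twist disappears. So every $M_n(k)$-factor $L(\lambda)$ is an algebraic factor of some $L(\nu)\otimes\Lambda^j$, where $\lambda=\nu$ if $j=0$, and $\lambda_1\le p-1$ if $j>0$. As a module over the Lie algebra, $L(\nu)$ is a subquotient of $\Sym(k^n\otimes k^2)$.

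\begin{lem}\label{forbid}
Suppose the simple $M_3(k)$-module $L(\lambda)$ occurs in $k[M_{3\times2}(k)]$. Then $\lambda_1\le2p-2$, and one of $\lambda_1+2$, $\lambda_2+1$, $\lambda_3$ is $0$ or $1$ modulo $p$. If $\lambda_1\ge p$, one of them is $0$ modulo $p$.
\end{lem}
\begin{proof}
By (R5), one of $\nu_1+2,\nu_2+1,\nu_3$ is $0$ modulo $p$. The weight $\lambda$ is linked to the sum of $\nu$ and a weight of $\Lambda^j$, and $\lambda_1\ge p$ forces $j=0$.
\end{proof}

\section{Flatness}

In this section $g=3$. The map $\mu_N\to\prod_{p\mid N}\mu_p$ is finite and faithfully flat, so it suffices to prove Theorem \ref{main} for $N=p$. By Proposition \ref{generic} we may work over $\Z_p$. Let $I\subset\Z_p[M]$ be the span of the indicator functions of cosets of blocks. We must show that $I$ equals its saturation $I^{\rm sat}$.

Let $K_M=I^\perp\subset\Z_p[M]$. By Proposition \ref{generic}, it consists of the elements whose Fourier transform vanishes on singular matrices. It is also the annihilator of $\Z_p[M_{3\times2}(k)]$, since blocks of one shape suffice to define it. So $K_M$ is a two-sided ideal, stable under translation and transposition, and it contains the idempotents for all simple modules excluded by Lemma \ref{forbid}. The dual of $I^{\rm sat}/I$ is
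\[
\cT=\{\phi\in\Q_p[M]:\langle\phi,I\rangle\subset\Z_p\}\big/\big(\Z_p[M]+\Q_pK_M\big).
\]

\begin{lem}\label{tors}
\begin{enumerate}
\item If $f:M\to k$ is orthogonal to $K_M$, all factors of the $M_3(k)$-module generated by $f$ satisfy the conclusion of Lemma \ref{forbid}.
\item For $1\le c\le p-1$, the module $L(p-1+c,p-1,0)$ does not occur in $\cT$ under $\GL(V)$ or $\GL(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
A function orthogonal to $K_M$ is annihilated by $K_M$. This proves (1), and it applies also to $I^{\rm sat}$. If $B$ is singular, any function $f(B^tA)$ is constant on the cosets of a block, so it lies in $I$. Hence the factors of $I^{\rm sat}/I$, and of its contravariant dual $\cT$, have $\lambda_3>0$ and $\lambda_1\le2p-2$. Now (2) follows from (R1).
\end{proof}

\subsection{The prime $2$}
Let $p=2$, and let $\bar I$ be the image of $I$ in the functions $M\to\F_2$. There are $344$ singular matrices, so we must show that $\dim\bar I=344$.

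Call a function of $A=(x_{ij})$ \emph{elementary} if it is a sum of functions each depending on a single vector $Av$ or $A^tv$. A product of two elementary functions lies in $\bar I$. Every $2\times2$ minor is elementary, since $ad+bc=(a+b)(c+d)+ac+bd$. We bound from below the space of leading forms of $\bar I$ in each degree. By K\"onig's theorem, a square-free monomial that contains no permutation monomial $x_\tau=\prod x_{i\tau(i)}$ is supported on two lines of the matrix, and so lies in $\bar I$.

\emph{Degree $4$.} The remaining $36$ monomials are the $x_{ij}x_\tau$ with $\tau(i)\ne j$. For fixed $(i,j)$, the four of them are congruent modulo $\bar I$. This follows from the products
\[
x_{33}x_{31}(x_{12}x_{23}+x_{13}x_{22}),\qquad x_{33}x_{23}(x_{11}x_{32}+x_{12}x_{31})
\]
and their permutations. We get dimension at least $126-9=117$.

\emph{Degrees at most $3$.} We get all $130$ monomials. Indeed, as $x_{33}^2=x_{33}$,
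\begin{multline}\label{fall}
(x_{22}x_{33}+x_{23}x_{32})(x_{11}x_{33}+x_{13}x_{31})\\
=x_{11}x_{22}x_{33}+x_{33}(x_{13}x_{22}x_{31}+x_{11}x_{23}x_{32})+x_{13}x_{23}x_{31}x_{32},
\end{multline}
so $x_{11}x_{22}x_{33}\in\bar I$.

\emph{Degree $5$.} There are $45$ monomials that contain no $x_\tau$. A full row or column times a minor disjoint from it gives $18$ more independent forms. Next consider
\[
r_{ij}=\prod_{l\ne j}x_{il}\cdot\prod_{l=1}^3\sum_{m\ne i}x_{ml},\qquad
c_{ij}=\prod_{m\ne i}x_{mj}\cdot\prod_{m=1}^3\sum_{l\ne j}x_{ml}.
\]
The $36$ monomials whose bipartite graph is a path have not yet been used. Each occurs in exactly one $r_{ij}$ and one $c_{i'j'}$, and the pairs that arise are those with $i\ne i'$ and $j\ne j'$. These pairs form a connected graph on $18$ vertices, so we gain $17$ dimensions. The total is $80$.

\emph{Degree $6$.} Identify forms of degree $6$ with $\Lambda^3M$. The leading form of the indicator of a three-dimensional block is its Pl\"ucker vector. The seven blocks of shape $1\times3$ give independent vectors, multilinear in the columns. The same holds for shape $3\times1$ and the rows. In any of these vectors the six permutation terms have equal coefficients, so the two spans meet in at most a line. We get at least $13$.

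Thus $\dim\bar I\ge340$, and $Q=(I^{\rm sat}/I)\otimes\F_2$ has dimension at most $4$. The group $\GL_3(\F_2)^2$ acts on $Q$, and so does transposition. A non-trivial composition factor would therefore force $\dim Q\ge6$, so all factors of $Q$ are trivial.

The trivial module occurs four times in $I^{\rm sat}$, which has the character of the permutation module on singular matrices. Ranks $0$ and $1$ contribute once each. Rank $2$ contributes twice: the three irreducible representations of $\GL_2(\F_2)$ induce to $1+6$, $7$ and $6+8$, and only $1$ and $7$ contain the trivial module modulo $2$.

The trivial module also occurs four times in $\bar I$. It occurs once in degree $0$. It occurs once in degree $6$, as the sum of seven Pl\"ucker vectors of the same shape. It occurs twice in degree $3$, where $\det$ is an invariant vector killed by the invariant linear form
\[
\theta=\text{the sum of the coefficients of the six }x_\tau.
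\]
Hence $Q=0$, which proves Theorem \ref{main} for $N=2$.

\begin{rem}\label{169}
Replacing $\mu_2$ by $\alpha_2$ replaces $x_{ij}^2=x_{ij}$ by $x_{ij}^2=0$, and replaces $\bar I$ by a subspace of its space of leading forms. Only \eqref{fall} is lost, and in degree $3$ one now gets exactly $\ker\theta$. The same count shows that the subspace has dimension $343$. So the corresponding scheme has rank $169$.
\end{rem}

\subsection{The proof of flatness}
For the rest of the section $p$ is odd. Let $E=V^*\oplus W=k^6$ and $G=\GL_6(k)$, and let $\Gr_m$ be the set of $m$-dimensional subspaces of $E$. Taking graphs identifies $M=\Hom(V^*,W)$ with the complement in $\Gr_3$ of the \emph{boundary}
\[
\partial=\{R:R\cap W\ne0\}.
\]
An \emph{interval} is a set $\{R\in\Gr_3:E'\subset R\subset E''\}$ with $\dim E''/E'=4$. The non-empty intersections of intervals with $M$ are exactly the cosets of blocks.

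Recall from \cite{Ja} that $\Q_p[\Gr_m]=\Pi_0\oplus\dots\oplus\Pi_m$ for $m\le3$, where the $\Pi_j$ are distinct, self-dual and absolutely irreducible. Let $D:\Z_p[\Gr_3]\to\Z_p[\Gr_2]$ be the incidence map, and put $[n]=(p^n-1)/(p-1)$. Then
\begin{equation}\label{eig}
D^*D\text{ acts on }\Pi_j\text{ by }p^j[3-j][4-j].
\end{equation}
Let $K=\ker D=\Z_p[\Gr_3]\cap\Pi_3$. By Young's rule, elements of $K$ sum to zero on every interval. In particular $K_M=K\cap\Z_p[M]$.

\begin{prop}\label{grass}
If $\phi\in\Q_p[\Gr_3]$ has integral sum on every interval, then $\phi\in\Z_p[\Gr_3]+\Pi_3$.
\end{prop}

Let $\cN\subset\Z_p[\partial]$ be the image of $K$ under restriction, and let $\cK$ be its saturation.

\begin{prop}\label{bdry}
We have $\cN=\cK$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{grass} and \ref{bdry}]
For $\kappa\in\Pi_3$ with $\kappa|_\partial$ integral, send $\kappa|_\partial$ to $\kappa|_M$. This gives a well-defined injection
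\begin{equation}\label{inj}
\cK/\cN\hookrightarrow\cT.
\end{equation}
Applying Proposition \ref{grass} to functions supported on $M$ shows that it is surjective. So $\cT=0$ by Proposition \ref{bdry}.
\end{proof}

\subsection{Functions of two vectors}
Let $\cX$ be the module of $\Z_p$-valued functions on $E^2=M_{6\times2}(k)$ that are invariant under scalars. It has commuting actions of $G$, by $F(g^tX)$, and of $\Gamma=\GL_2(k)$. Elements of $\cX^\Gamma$ are functions on $\Gr_0\sqcup\Gr_1\sqcup\Gr_2$. So $\Pi_2$ occurs once in $\Q_p\cX^\Gamma$, and the projection $\pr$ onto it depends only on the restriction to $\Gr_2$.

Let $\sigma$ be $p^{-6}$ times the Fourier transform on $E^2$. It is an involution with $\sigma g=(g^t)^{-1}\sigma$, and it commutes with $\pr$. Let $\sigma'$ be $p^{-3}$ times the Fourier transform in the second column. Put
\[
\Omega=\{F\in\cX^\Gamma:\sigma F\text{ and }\sigma'F\text{ are integral}\}.
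\]
For a subspace $R\subset E$ write $1_R$ for the indicator of $R\times R$. If $R\in\Gr_3$, then $\sigma1_R=1_{R^\perp}$, and $\sigma'1_R$ is the indicator of $R\times R^\perp$. So the span $\cY$ of these $1_R$ lies in $\Omega$. Both $\cY$ and $\Omega$ are $\sigma$-stable. Put $\Omega^\circ=\{F\in\Omega:\pr F\in\pr\cY\}$.

\begin{keylem}
We have $\Omega^\circ=\Omega$.
\end{keylem}

\begin{proof}[Proof of Proposition \ref{grass} assuming the Key Lemma]
Gaussian binomial coefficients are units, so $\phi$ also has integral sum on $\{E'\subset R\subset E''\}$ when $\dim E''/E'>4$. Hence $\sum\phi(R)1_R\in\Omega$. We change $\phi$ freely by elements of $\Z_p[\Gr_3]+\Pi_3$. The Key Lemma removes its $\Pi_2$-component, and its $\Pi_0$-component is integral. So we may assume that $\phi(R)=\sum_{x\in\bP(R)}a(x)$, where $a:\bP(E)\to\Q_p$ has sum zero.

Sum $\phi$ over the $R$ containing a point $x$, over those containing $\ell\in\Gr_2$, and over those contained in $B\in\Gr_4$. Up to constant units, the results are
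\[
p^2a(x),\qquad p\sum_{x\in\bP(\ell)}a(x),\qquad\sum_{x\in\bP(B)}a(x).
\]
By (R4), $p^2a$ is congruent modulo $p$ to a combination of differences of hyperplanes. If $a$ is $p^{-2}$ times such a difference, then $\phi$ is integral. So we may assume that $pa$ is integral.

By (R4) again, $pa$ is congruent to a combination of differences $\bP(R_0)-\bP(R_1)$ with $R_i\in\Gr_3$. Suppose $a$ is $p^{-1}$ times such a difference. By the first sum above, $\phi$ is a unit times $p$ times the $\Pi_1$-component of $[R_0]-[R_1]$. By \eqref{eig}, it agrees modulo $\Pi_3$ with a unit multiple of
\[
\big(D^*D-p^2(p+1)\big)([R_0]-[R_1])\in\Z_p[\Gr_3].
\]
So we may assume that $a$ is integral, and then $\phi$ is too.
\end{proof}

The first step toward the Key Lemma is to dispose of functions that come from five rows. Write $X=(X',y)$, where $y$ is the last row, and define idempotents
\[
(e_0F)(X',y)=F(X',0),\qquad(e_\infty F)(X',y)=\delta_{y,0}\sum_{y'}F(X',y').
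\]
Each is a tensor product of operators on the two columns, and the Fourier transform on a column exchanges the two kinds of factor. So both preserve $\Omega$, and $\sigma e_0=e_\infty\sigma$.

\begin{lem}\label{old}
The lattice $\Omega^\circ$ contains $\Omega\cap p^2\cX$, $e_0\Omega$ and $e_\infty\Omega$.
\end{lem}
\begin{proof}
The restriction of $1_R$ to $\Gr_2$ is $D[R]$, so \eqref{eig} gives $p^2\pr\cX^\Gamma\subset\pr\cY$. Using $\sigma$, it remains to treat $F\in e_0\Omega$. Let $v$ be the last basis vector of $E$. After subtracting multiples of the $1_R$ with $v\in R$, we have
\[
F=\sum_{v\in\ell\in\Gr_2}a(\ell)1_\ell+c\,1_{\langle v\rangle}.
\]
Evaluating $\sigma'F$ at $(x,0)$ shows that $p\mid a(\ell)$. For $v\in B\in\Gr_4$, the value of $\sigma F$ at a basis of $B^\perp$ is $p^{-2}\sum_{\ell\subset B}a(\ell)+p^{-4}c$. Hence $a/p$ has the same sum modulo $p$ on all planes of $\bP(E/v)=\bP^4$. By (R4) it is, modulo $p$, a combination of indicators of planes. (The constant function is the sum of all of them.) Finally, the element
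\[
\sum_{v\in R\subset B}1_R-\frac1{p+1}\sum_{R\subset B}1_R
\]
of $\cY$ restricts on $\Gr_2$ to $p\sum_{v\in\ell\subset B}[\ell]$.
\end{proof}

The products of the functions $m_c$ of the twelve entries give a decomposition $\cX=\bigoplus_{d=0}^{12}\cX_d$, where $\cX_d$ is spanned by the products of total degree $d(p-1)$. By Section \ref{fourier}, $\sigma\cX=\bigoplus p^{d-6}\cX_d$. Put
\[
\cX^d=\cX\cap p^{6-d}\sigma\cX,\qquad
H_d=\cX^d/(\cX^{d-1}+p\cX^{d+1})=\bar S^{d(p-1)}(k^6\otimes U),
\]
where $U=k^2$. The algebraic group $\GL_2$ acts on $H=\bigoplus H_d$, commuting with $G$, $e_0$ and $e_\infty$. On $H$, the operators $e_0$ and $e_\infty$ are the projections onto degree $0$ and degree $2p-2$ in the last row.

We recall the facts we need about the indecomposable tilting modules $T(\mu)$ of $\GL_2$ \cite{D,H,J}. On $\SL_2$ we label modules by $\mu_1-\mu_2$.
\begin{itemize}
\item For $c\le p-1$, $T(c)=L(c)$. So each $\bar S^aU$ is a simple tilting module, and $\bar S(k^n\otimes U)$ is tilting.
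\item Call $\mu$ \emph{large} if $\mu_1-\mu_2\ge p-1$. The large $T(\mu)$ are the indecomposable summands of the modules $\St\otimes T$, where $\St=L(p-1)$ and $T$ is tilting.
\item For $0\le i\le p-1$ we have $T(2p-2-i+pj)=T(2p-2-i)\otimes T(j)^{(1)}$. On $\SL_2(k)$, the first factor is the injective hull of $L(i)$, plus a copy of $\St$ if $i=0$.
\end{itemize}
Let $D_\mu(k^n)$ be the multiplicity space of $T(\mu)$ in $\bar S(k^n\otimes U)$, that is, the space of maps from $T(\mu)$ modulo those that are not split injections.

\begin{lem}\label{mult}
Let $\mu$ be a large partition. Then $D_\mu(k^n)\ne0$ if and only if $\mu_1\le n(p-1)$. In that case $D_\mu(k^n)=L(\lambda)$, with $\lambda$ restricted and $\lambda_1\ge p-1$.
\end{lem}
\begin{proof}
The condition is necessary by weights. If it holds, write each of $\mu_1,\mu_2$ as the sum of the entries of a vector $(p-1,\dots,p-1,r,0,\dots,0)$ with $r\le p-1$. Let $\alpha$ be the sum of the two vectors. Then $\bigotimes\bar S^{\alpha_i}U$ has highest weight $\mu$. So $\alpha$ is a weight of $D_\mu$, and $\alpha_1\ge p-1$.

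To prove simplicity we may take $n\ge m=|\mu|$. Let $q_a:U^{\otimes a}\to\bar S^aU$ be the quotient map, for $a\le2p-2$. Its kernel is an extension of $\Sym^{a-p}U\otimes U^{(1)}$ by a module with a good filtration. As $\St\otimes U^{(1)}$ is tilting, $\St\otimes\ker q_a$ has a good filtration, and so $\St\otimes q_a$ splits. Taking one factor at a time, $\St\otimes\bigotimes_i q_{a_i}$ splits. Hence every map $T(\mu)\to\bar S^m(k^n\otimes U)$ lifts to $(k^n\otimes U)^{\otimes m}$, and $D_\mu$ is a quotient of a sum of copies of $(k^n)^{\otimes m}$.

It follows that each simple quotient of $D_\mu$ has non-zero $(1^m)$-weight space. So does each simple submodule, since $D_\mu$ inherits contravariant self-duality from $\bar S^m$ and $T(\mu)$. This weight space of $D_\mu$ is the multiplicity space of $T(\mu)$ in $U^{\otimes m}$, which is a simple $\mathfrak S_m$-module by Schur--Weyl duality \cite{DP}. So only one composition factor of $D_\mu$ has the weight $(1^m)$, and it is both the head and the socle. Thus $D_\mu$ is simple. A simple module with the weight $(1^m)$ is restricted \cite[Section 6.4]{Gr}.
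\end{proof}

For even $d$, let $\cV_d$ be the multiplicity space of $\det^{d(p-1)/2}$ in $H_d$. For odd $d$, put $\cV_d=0$. As $G$-modules, $\cV_{12-d}\cong\cV_d^*$. Call a simple $G$-module \emph{interior} if it is $L(\lambda)$ with $p-2\ge\lambda_1\ge\dots\ge\lambda_6\ge1$.

\begin{lem}\label{rare}
Let $p\ge5$. An interior module $L(\lambda)$ occurs at most once in $\cV_0\oplus\cV_2\oplus\cV_4$. If it occurs, its dual does not.
\end{lem}
\begin{proof}
Suppose it arises from a factor \eqref{twist} of $\cV_d$. Then $|\lambda|=(d-j)(p-1)$, so $j\le3$. Put $n=j+3$. Over the Lie algebra, $L(\lambda)$ is a subquotient of $\Sym(k^6\otimes k^{n-1})$. By (R5), for all $i_1<\dots<i_n$ there is an $s\le n-2$ with
\[
\lambda_{i_s}=p-n+s.
\]
Moreover, restricting to $\GL_3(k)$ and using Lemma \ref{forbid}, we see that $\lambda_1,\lambda_2,\lambda_3$ do not all lie in $[2,p-3]$.

If $j=3$, then $\lambda_1\ge p-5$ and $|\lambda|\ge p$, which is too large. If $j=2$, then $|\lambda|=2p-2$ forces $\lambda_3<p-3$. The indices $(i,3,4,5,6)$ give $\lambda_1=\lambda_2=p-4$, and then $\lambda_3\ge2$, which was excluded. If $j=1$, then $|\lambda|\le3p-3$ forces $\lambda_4<p-2$. The indices $(i,4,5,6)$ give $\lambda_1=\lambda_2=\lambda_3=p-3$, which was also excluded.

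So $j=0$ and $\lambda=(p-2,p-2,p-2,p-2,a,b)$, with $d=4$ and $a+b=4$. The multiplicity is at most the dimension of the $\lambda$-weight space of $\cV_4$. This is the number of trivial $\SL_2$-summands of $L(p-2)^{\otimes4}\otimes L(a)\otimes L(b)$. It is at most one, because $L(p-2)^{\otimes2}$ is the sum of $L(0)$ and large tilting modules. The dual of $L(\lambda)$ is the interior module of a partition of $2(p-1)$, so it is not of this form.
\end{proof}

\subsection{Key argument}
We now prove the Key Lemma. Let $\cB\subset\mathrm{End}(\cX)$ be the algebra generated by $G$, $e_0$ and $e_\infty$. By Lemma \ref{old}, $\Omega/\Omega^\circ$ is a finite $\cB$-module killed by $e_0$ and $e_\infty$. Suppose it has a composition factor $L$. Then $L$ is simple over $G$.

\medskip\noindent\textbf{Case 1: some non-zero vector of $L$ is fixed by all $\mathrm{diag}(1,\dots,1,t)$.}
Let $\eps\in\cB$ be an idempotent for $L$. On $H$, averaging over these matrices is $e_0+e_\infty+e'$, where $e'$ projects onto degree $p-1$ in the last row. Since $e'L\ne0$, the module $\eps H$ is a summand of $e'H$. So it is a sum of large $T(\mu)$.

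For each $\mu$ that occurs, Lemma \ref{mult} gives $L=D_\mu(k^6)$. By the same lemma with $n=5$, the condition $e_0L=0$ forces $\mu_1>5(p-1)$, and $e_\infty L=0$ forces $\mu_2<p-1$. Hence $\eps H=\eps H_6$, and $c=\mu_1-\mu_2$ is even with $4(p-1)<c\le6(p-1)$.

We claim that $\eps\Omega\subset p^2\cX$, which by Lemma \ref{old} is a contradiction. Otherwise there is an $F\in\eps\cX^\Gamma$, not divisible by $p$, with $pF\in\Omega$. On a monomial of degree $b(p-1)$ in the second column, $\sigma'$ introduces the factor $p^{3-b}$. So, modulo $p$, $F$ has degree at most $4(p-1)$ in each column. We obtain a non-zero $\SL_2(k)$-invariant vector in some $T(c)$ whose weights lie in $\{0,\pm2(p-1)\}$.

Write $c=2p-2-i+pj$ with $0\le i\le p-1$, so that $2\le j\le4$. View the vector as an $\SL_2(k)$-map $\gamma:T(j)\to T(2p-2-i)$. It can send weight $s$ to weight $t$ only if $t-ps\in\{0,\pm2(p-1)\}$.
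\begin{itemize}
\item Let $p\ge5$. Then $T(j)=L(j)$, and $i=0$ forces $j=2$. So $i=j$, and $\gamma$ is the inclusion of the socle. Then $c=(j+2)(p-1)$, so $j\ge3$, and $s=t=j$ is not allowed.
\item Let $p=3$ and $c=10$. Then $\gamma:L(2)\to T(4)$ sends a highest weight vector to a highest weight vector of weight $2$. But the Weyl factors of $T(4)$ have weights $4$ and $0$.
\item Let $p=3$ and $c=12$. Then $\gamma:T(3)\to T(3)$ kills the weights $\pm3$. Over $\SL_2(k)$ the module $T(3)$ is uniserial of length three, so $\gamma$ maps the head onto the socle. But $s=t=1$ is not allowed.
\end{itemize}
This proves the claim.

\medskip\noindent\textbf{Case 2: there is no such vector.}
Write $L=L(\lambda)$ with $\lambda$ restricted. The simple root strings through $\lambda$ show that every integer in $[\lambda_6,\lambda_1]$ is an entry of some weight. None is divisible by $p-1$, so $L$ is interior.

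Choose an idempotent $\eps\in\Z_p[G]$ for $L$ that is fixed by transposition. To do so, lift the projection onto the highest weight line, symmetrize, and take the limit of $p^n$-th powers. Every factor of $k[\Gr_1]$ has a vector fixed by the torus. So $\eps\cX$ consists of functions supported in rank $2$, and it is projective over $\Gamma$. By Lemma \ref{mult}, $\eps H_d$ has no large summand. It is therefore a semisimple $\Gamma$-module, with invariants $\eps\cV_d$.

Consider the following lattices in $\eps\Pi_2$:
\[
P=\eps\cX^\Gamma,\qquad P'=\eps\sigma\cX^\Gamma,\qquad Y=\eps\cY.
\]
Since $\eps\Omega\subset P\cap P'$, we get a contradiction if we show that $Y=P\cap P'$.

On $\Pi_2$ put $(F,F')=p^{-2}\sum_{\ell\in\Gr_2}F(\ell)F'(\ell)$. This form is $\sigma$-invariant by the Plancherel formula. By \eqref{eig}, the lattice dual to $\pr\cY$ is $D(\Z_p[\Gr_3]\cap\Pi_2)$, which lies in $\pr\cY$. The form $\beta(F,F')=(F,\sigma F')$ is symmetric, and $\eps$ is self-adjoint for it. Writing $\#$ for $\beta$-duals in $\eps\Pi_2$, we have $P^\#=p^2P'$, and so
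\begin{equation}\label{chain}
p^2(P+P')=(P\cap P')^\#\subset Y^\#\subset Y\subset P\cap P'.
\end{equation}

\emph{Suppose $p\ge5$.} Applying $\sigma$, we may replace $L$ by its dual. By Lemma \ref{rare} we may then assume that $\eps\cV_d=0$ for $d>6$, and that $\sum_{d<6}\dim\eps\cV_d\le1$.

Let $\mathrm{Nm}=\sum_{\gamma\in\Gamma}\gamma$, so that $P=\mathrm{Nm}(\eps\cX)$. If $\mathrm{Nm}$ kills one layer of a filtered finite $\Gamma$-module, then the length of its image is at most the number of trivial factors in the other layers. Now $\mathrm{Nm}$ kills $\eps H_6$. Applied to $\eps\cX/p$, this shows that $P$ has rank at most one. The module
\[
\eps(\cX/\cX^5)\cong\eps\Big(\bigoplus_{d\ge6}\cX_d/p^{d-5}\Big)
\]
has layers $\eps H_d$ with $d\ge6$, and $\eps H_6$ appears once. So $\mathrm{Nm}$ kills it, which says that $P\subset pP'$. The chain \eqref{chain} thus has total index at most $p$. Its first and last inclusions have equal index, so $Y=P\cap P'$.

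\emph{Suppose $p=3$.} Then $L=\det$, and we may also choose $\eps$ to commute with $\sigma$. By Lemma \ref{three} below, we may assume that $P$ has rank two and contains a primitive vector $F\in3P'$. As $\sigma$ exchanges $P$ and $P'$, their relative elementary divisors are $3^n$ and $3^{-n}$ with $n\ge1$. So the quotient of the two ends of \eqref{chain} is either zero, or an $\F_3$-plane with basis $F,\sigma F$. In the second case, $(F,F)\in9(P',P')\subset\Z_3$. Hence the non-degenerate form $3\beta$ on this plane is $\pm(x^2+y^2)$, which is anisotropic. The image of $Y^\#$ is isotropic, so it is zero, and $Y=P\cap P'$.

The following lemma completes the proof of the Key Lemma.

\begin{lem}\label{three}
Let $p=3$ and $L=\det$. Then either $P=0$, or $P$ has rank two and $P\cap3P'\not\subset3P$.
\end{lem}
\begin{proof}
Let $u\in\Gamma$ have order $3$. Each $H_d$ is a sum of trivial and free $\langle u\rangle$-modules. So its Tate cohomology groups in degrees $0$ and $1$ are the same $G$-module $C_d$, and $\eps C_d=\eps H_d$. The filtrations of $\cX/3$ and $\sigma\cX/3$ give connecting maps $f:C_d\to C_{d-1}$ and $e:C_d\to C_{d+1}$. They are induced by $u-1$ and commute with $G$.

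We compute them on the functions that are odd in each row. These form $O^{\otimes6}$, where $O$ is the lattice of odd functions on $\F_3^2$. The representation $U$ of $\Gamma=\GL_2(\F_3)$ lifts to a lattice $\tilde U$. The normal quaternion subgroup acts on $O$ as on two copies of $\tilde U$. So $O=\tilde U\otimes\rho$ for a rank two lattice $\rho$ over the quotient $\mathfrak S_3$. As $O\otimes\Q_3$ is an irreducible principal series, $\rho\cong\Z_3[\zeta_3]$ with $u$ acting as $\zeta_3$. The functions that are linear modulo $3$ form $\tilde U\otimes(u-1)\rho$, so
\[
\sigma(O^{\otimes6})=3^{-3}\,\tilde U^{\otimes6}\otimes((u-1)\rho)^{\otimes6}.
\]
The module $U^{\otimes6}$ is the sum of a line and a free $\langle u\rangle$-module. The product of three alternating forms projects onto the line, and $\mathfrak S_6$ acts on the Tate cohomology by the sign. Hence the odd part of $\bigoplus C_d$ is $\mathrm{sgn}\otimes(k^2)^{\otimes6}$, with $C_d$ in weight $2d-12$. Up to sign, $e$ and $f$ are the usual operators of $\mathfrak{sl}_2$.

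The character $\det$ of $G$ is odd in each row and restricts to the sign on $\mathfrak S_6$. By Schur--Weyl duality, $\eps H$ is therefore a graded $\mathfrak{sl}_2$-summand of $T(6)=T(3)\otimes L(1)^{(1)}$. This is a sum of two indecomposable copies of $T(3)$, in degrees $3\le d\le6$ and $6\le d\le9$. By the symmetry $\sigma$, the module $\eps H$ is zero or all of $T(6)$.

In the latter case $\Gamma$ acts on $\eps H_d$ by $\det^d$. So the projective module $\eps\cX$ has six trivial factors and six factors $\det$, and $P$ has rank two. Let $x_0\in\eps H_6$ be the highest weight vector of the first copy of $T(3)$. Then $ex_0=0$ and $f^2x_0\ne0$. Lift $x_0$ to an $x\in\eps\cX^6$ fixed by a Sylow $2$-subgroup of $\Gamma$, and put
\[
F=(1+u+u^2)x=(u-1)^2x+3ux\in P.
\]
Modulo $3\cX$, its leading term is $f^2x_0\ne0$. Modulo $3\sigma\cX$, its term in $H_8$ is $e^2x_0=0$. So it lies in the last step $\eps H_9$, which has no $\Gamma$-invariants. Thus $F\in3P'$.
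\end{proof}

\subsection{The boundary}
It remains to prove Proposition \ref{bdry}. Both $\cN$ and $\cK$ are stable under translation by $M$ and under $\GL(V)\times\GL(W)$. Elements of $\cK$ sum to zero on every interval contained in $\partial$. Let $\partial_i$ be the set where $\dim R\cap W=i$. Let $\cN_1$ and $\cK_1$ consist of the elements of $\cN$ and $\cK$ that are supported on $\partial_1$.

\begin{lem}\label{b1}
We have $\cK=\cN+\cK_1$.
\end{lem}
\begin{proof}
Take bases $v_i$ of $V^*$ and $w_i$ of $W$, and the flag $\langle v_1,v_2\rangle\subset V^*+\langle w_3\rangle\subset E$. On the lines in its three graded pieces, take the functions $[v_1]-[v_2]$, $[w_3]-[v_3]$ and $[w_1]-[w_2]$. Let $\kappa(R)$ be the product of their values on the graded pieces of $R$, and zero unless these are all lines.

Any $\ell\in\Gr_2$ has a zero graded piece. So some element of $G$ fixes $\ell$ and negates $\kappa$, and hence $\kappa\in K$. A $G$-translate of $\kappa$ takes the value $1$ at $W$, so we need only treat $\phi\in\cK$ with $\phi(W)=0$.

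The set $\partial_2$ is a union of affine lines, indexed by a point of $\bP(V^*)$ and a plane in $W$. The sums of $\phi$ over these lines form a matrix. Its row and column sums vanish, since they are sums over intervals through $W$. On $\partial_2\cup\partial_3$, we have $\kappa=\sum_{i,j\le2}(-1)^{i+j}[\langle v_i,w_3,w_j\rangle]$. Translation by a map with $v_1\mapsto w_2$ and $v_2\mapsto0$ moves just one of these four points. So the images of $\kappa$ under the two group actions span all functions on $\partial_2$ whose matrix has zero row and column sums.
\end{proof}

The set $\partial_1$ is the disjoint union of the spaces $M_{\ell,\ell'}=V/\ell\otimes W/\ell'$ of $2\times2$ matrices. Here $\ell'=R\cap W$, and $\ell^\perp$ is the image of $R$ in $V^*$. For $\phi\in\Z_p[\partial_1]$ we have Fourier transforms $\hat\phi_{\ell,\ell'}$ on $\ell^\perp\otimes\ell'^\perp$. If $\phi\in\cK_1$, the vanishing of its sums on intervals gives
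\begin{equation}\label{rel}
\sum_{\ell\subset v^\perp}\hat\phi_{\ell,\ell'}(v\otimes\xi)=0\quad(v\ne0),\qquad
\sum_{\ell'\subset\xi^\perp}\hat\phi_{\ell,\ell'}(v\otimes\xi)=0\quad(\xi\ne0).
\end{equation}
The incidence matrix of a projective plane is non-singular, so in particular $\hat\phi_{\ell,\ell'}(0)=0$. Let $K_{\ell,\ell'}\subset\Z_p[M_{\ell,\ell'}]$ consist of the elements whose transform vanishes in rank at most one.

We will use the opposite chart $M'=\Hom(W,V^*)\subset\Gr_3$. It meets $\partial$ in the singular matrices. A matrix of rank two gives the point of $\partial_1$ that is inverse to the induced isomorphism $W/\ell'\to\ell^\perp$.

\begin{lem}\label{b2}
We have $K_{\ell,\ell'}\subset\cN$.
\end{lem}
\begin{proof}
Let $e\in\Z_p[\Gamma]$ be an idempotent for $\det^{p-2}$. Non-trivial characters do not occur in $k[k^2]$, so $e$ kills matrices of rank at most one. Hence $\Z_p[M_{3\times2}]e$ is parabolically induced. By (R2), it has simple head $L^\circ=L(p-2,p-2,0)$ over $\GL_3(k)$.

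An idempotent $\eps\in\Z_p[\GL_3(k)]$ for $L^\circ$ splits in $\Z_p[M']$ as $\eps_0+\eps_1$, corresponding to $L^\circ$ and $L(2p-3,2p-3,p-1)$. By Lemma \ref{forbid}, $\eps_1\in K_{M'}$. Both $\eps_0$ and $\mathrm{diag}(e,0)$ are idempotents for $L^\circ$. So $\eps_0=xy$, where $x$ and $y$ generate $\Z_p[M_{3\times2}]e$ and $e\Z_p[M_{2\times3}]$ over the monoid. Since the heads are simple, they also generate over $\GL_3(k)$.

For $a,b\in\Z_p[\GL_3(k)]$, the restriction of $a\eps_1b$ to $\partial$ is $-axyb$. So, after inversion, $J=\cN\cap\Z_p[M_{\ell,\ell'}]$ contains the two-sided ideal of $\Z_p[\Gamma]$ generated by an idempotent for $\det$. Thus $\det$ does not occur in $\Z_p[M_{\ell,\ell'}]/J$, for either action of $\Gamma$.

Now $J$ is an ideal of the group ring, and $J\subset K_{\ell,\ell'}$ by \eqref{rel}. Reduce the quotient by $J$ modulo $p$, and grade it by the augmentation ideal. We get a quotient of $\bar S(k^2\otimes k^2)$. The determinant vanishes in it, so it is a quotient of $\bigoplus\Sym^d\otimes\Sym^d$. The form $q=t_1^pt_2-t_1t_2^p$ also spans a copy of $\det$. So the part of degree $d$ is a quotient of $F_d\otimes F_d$, where $F_d=\Sym^d/(q)$ has dimension $\min(d,p)+1$.

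The $p$-th powers kill $F_d'\otimes F_d'$, where $F'_d$ is the kernel of $F_d\to\bar S^d$. So the total dimension is at most
\[
\sum_{d=0}^{p-1}(d+1)^2+\sum_{d=p}^{2p-2}\big((p+1)^2-(d-p+2)^2\big)=1+(p-1)(p+1)^2.
\]
This is the corank of $K_{\ell,\ell'}$, so $J=K_{\ell,\ell'}$.
\end{proof}

For $1\le c\le p-1$, let $\cR_c$ be the module of $\Z_p$-valued functions on pairs $(\ell,v)$, with $0\ne v\in\ell^\perp$, that transform by $\omega^c$ under scaling of $v$. Let $\cF_c\subset\cR_c$ be the kernel of summation over $\ell$. Let $\cS_c=\bigoplus_\ell\Sym^c(V/\ell)\subset\cR_c/p$, and put $\Sigma_c=\cS_c\cap(\cF_c/p)$. We use the same letters for $W$. For $\phi\in\Z_p[\partial_1]$, Section \ref{fourier} gives
\[
\hat\phi_{\ell,\ell'}(v\otimes\xi)=\hat\phi_{\ell,\ell'}(0)+\sum_{c=1}^{p-1}\varpi^c\phi_c(\ell,v;\ell',\xi),
\]
where $\phi_c\in\cR_c\otimes\cR_c$ has its reduction in $\cS_c\otimes\cS_c$. If $\phi\in\cK_1$, then $\phi_c\in\cF_c\otimes\cF_c$ by \eqref{rel}, and its reduction lies in $\Sigma_c\otimes\Sigma_c$.

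\begin{lem}\label{b3}
The module $\cS_c$ has $\Delta(p-1,c,0)$ as a quotient. Its other composition factors are $L(c,0,0)$ and $L(p-1+c,p-1,0)$, once each. The only possible factors of $\Sigma_c$ are $L(p-1+c,p-1,0)$ and, if $c<p-1$, $L(p-2,c,1)$.
\end{lem}
\begin{proof}
Up to a twist by a power of $\det$, the dual of $\Delta(p-1,c,0)$ is the space of forms of bidegree $(p-1-c,c)$ on the flag variety. Restriction to the fibers over rational points of $\bP(V)$ maps it to $\cS_c^*=\prod_\ell\Sym^c(\ell^\perp)$. The image contains the elements
\begin{equation}\label{sect}
\ell\longmapsto Q(\ell)\,(\ell\times y)^c,\qquad y\in V,\quad Q\text{ a form of degree }p-1-c.
\end{equation}
The map is injective, because on the big cell these forms have degree at most $p-1$ in each coordinate.

The other two modules lie in the socle of $\cS_c$ by (R2). There is nothing more, since by (R3) the three dimensions add up to
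\[
\tfrac{c+1}2\big((p-c)(p+1)+(c+2)+p(p+c+1)\big)=(c+1)(p^2+p+1).
\]
Summation over $\ell$ sends $Q\in\Sym^c(V/\ell)$ to the function $Q\cdot(1-\ell^{p-1})$ on $V^*$. Its image contains all forms of degree $c$, and a function of degree $p-1+c$. This accounts for the factors $L(c,0,0)$ and $\bar S^{p-1+c}V=L(p-1,c,0)$.
\end{proof}

\begin{lem}\label{b4}
Every element of $\bigoplus_cp(\cF_c\otimes\cF_c)$ is $(\phi_c)_c$ for some $\phi\in\cN_1$.
\end{lem}
\begin{proof}
Each $\cF_c\otimes\cF_c$ is a direct sum over the lines spanned by the $v\otimes\xi$. Translations let us multiply $\hat\phi$ by any $\varpi\omega(v_i\xi_j)$. So it suffices to treat the summand $c=1$.

The module $\cF_1$ is induced from $\St\otimes\omega$. By (R2) it has simple head $L^\flat=L(2p-2,p-1,1)$, the dual of $L^\sharp=L(2p-3,p-1,0)$. The quotient of $\cR_1/p$ by $\cS_1$ is dual to $\cS_{p-2}$, so $L^\flat$ occurs once in $\cR_1$ by Lemma \ref{b3}. It occurs in no other $\cR_c$, by central characters. It does not occur in $k[V]$, whose factors are the $\bar S^dV$, and so it does not occur in $\Z_p[\partial_2\cup\partial_3]$. Hence $L^\flat\otimes L^\flat$ occurs exactly once in $\Z_p[\partial]/\bigoplus K_{\ell,\ell'}$.

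We exhibit this factor as a quotient. Let $m$ be a matrix coefficient of $L^\sharp$, viewed as a function on $M'$. On the invertible part of each $M_{\ell,\ell'}$, it is a matrix coefficient of the $\Gamma$-module $L(2p-3,p-1)^*=\bar S^pU$. Extend it to $M_{\ell,\ell'}$ as the same coefficient of the $M_2(k)$-module $\bar S^pU$, and by zero to $\partial_2\cup\partial_3$. The resulting function is orthogonal to $K_{\ell,\ell'}$, because $\bar S^pU$ occurs in $k[k^2]$. These functions define a surjection
\[
\Z_p[\partial]\Big/\bigoplus K_{\ell,\ell'}\longrightarrow L^\flat\otimes L^\flat.
\]
It does not kill $\cN$. Otherwise $m(1-\det^{p-1})$ would be orthogonal to $K_{M'}$. So is $m$, since $L^\sharp$ is a quotient of $k[M_{3\times2}]$. But $m\det^{p-1}$ is a coefficient of $L(3p-4,2p-2,p-1)$, contrary to Lemma \ref{tors}(1).

By Lemma \ref{b2}, an idempotent $\eta$ for $L^\flat\otimes L^\flat$ therefore satisfies $\eta\Z_p[\partial_1]\subset\cN_1$. Forms of degree $p$ in the $\varpi\omega(v_i\xi_j)$ show that every element of $p(\cR_1\otimes\cR_1)$ is $\phi_1$ for some $\phi\in\Z_p[\partial_1]$ with no other component. So we obtain all of $\eta\,p(\cF_1\otimes\cF_1)$, and this generates $p(\cF_1\otimes\cF_1)$.
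\end{proof}

\begin{proof}[Proof of Proposition \ref{bdry}]
By Lemmas \ref{b1}, \ref{b2} and \ref{b4}, $\cK/\cN$ is a subquotient of $\bigoplus_c\Sigma_c\otimes\Sigma_c$. Suppose it is not zero. By \eqref{inj}, Lemma \ref{tors}(2) and Lemma \ref{b3}, it has a factor $L\otimes L$ with $L=L(p-2,c,1)$ and $c<p-1$. This factor occurs only once in $\cS_c\otimes\cS_c$, and not at all in $\Z_p[\partial_2\cup\partial_3]$. So it does not occur in the image of $\cN$ under
\[
\Z_p[\partial]\to\Z_p[\partial_1]\to\cS_c\otimes\cS_c\to\Delta(p-1,c,0)\otimes\Delta(p-1,c,0).
\]
By (R2), $\cS_c$ has simple head $L(p-1,c,0)$. Hence the socle of the target is $L\otimes L$, and the image of $\cN$ is zero.

The middle map sends $[A]$ to a fixed unit times $\langle A,v\otimes\xi\rangle^c$. Pair it on both sides with \eqref{sect}, where $y$ is the second basis vector and $Q=\ell_2\ell_3^{p-2-c}$. Let $\pi_J$ be the Pl\"ucker coordinate that restricts on $M$ to the principal minor indexed by $J$. On $M_{\ell,\ell'}$ we have
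\[
\pi_\emptyset=0,\qquad\pi_i=\ell_i\ell'_i,\qquad\pi_{13}=\langle A,(\ell\times y)\otimes(\ell'\times y)\rangle,
\]
and the $\pi_i$ vanish on $\partial_2\cup\partial_3$. So the function
\[
(1-\pi_\emptyset^{p-1})\,\pi_{13}^c\,\pi_2\,\pi_3^{p-2-c}
\]
on $\Gr_3$ is orthogonal to $K$.

Restrict it to the chart $\pi_3\ne0$. This is another space of matrices $(b_{ij})$, on which $\pi_J/\pi_3$ is, up to sign, the principal minor indexed by the symmetric difference of $J$ and $\{3\}$. Our function becomes $\pm(1-b_{33}^{p-1})b_{11}^cb_{23}b_{32}$. Taking a combination of translates, we find that
\[
f=(1-b_{33}^{p-1})\,b_{11}b_{23}b_{32}
\]
is orthogonal to $K_M$.

The function $f$ has degrees $1,1,p$ in the three columns. Its leading term is $-t_1\otimes t_3\otimes t_2t_3^{p-1}\in V\otimes V\otimes\bar S^pV$, where the $t_i$ are the basis of $V$. The $M_3(k)$-map
\[
V\otimes V\otimes\bar S^pV\to\Lambda^3V\otimes\Sym^{p-1}V,\qquad
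a\otimes b\otimes Q\mapsto\sum_i(a\wedge b\wedge t_i)\otimes\frac{\partial Q}{\partial t_i}
\]
does not kill this term. So the module generated by $f$ has the factor $L(p,1,1)$. This contradicts Lemma \ref{tors}(1), since none of $p+2$, $2$, $1$ is divisible by $p$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Comparison with Drinfeld--Katz--Mazur level structures}

A homomorphism $h:(\Z/p\Z)^g\to\mu_p^g$ over a ring $R$ satisfies the Katz--Mazur condition if
\[
\det(T-f)=\prod_{x\in(\Z/p\Z)^g}\big(T-f(h(x))\big)
\]
for every function $f$ on $\mu_p^g$ over every $R$-algebra \cite[Section 1.8]{KM}. The KM+D condition asks this of both $h$ and its transpose. Over $\Z[1/p]$ it defines the scheme of isomorphisms \cite[Section 4]{W}.

\begin{proof}[Proof of Theorem \ref{sharp}]
By Proposition \ref{generic}, all the schemes in the theorem agree with the full scheme over $\Z[1/p]$. If one of them were flat, every $n_B$ would vanish on it. So in each case it suffices to find a point where some $n_B$ is not zero.

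Let $B$ be the upper left block of shape $a\times b$. Let $h$ be the point with values in $R=\F_p[B]$ given by the coordinate projection $M\to B$. Its entries outside the block are $1$. For any block $B'$, the value $n_{B'}(h)$ is zero unless $B'$ injects into $B$, which forces $B'$ to have shape $a\times b$. On the other hand $n_B(h)\ne0$. This proves (1).

For (2), take $(a,b)=(2,g-1)$. As $g\ge3$, both $h$ and its transpose have a column of $1$'s. So $h$ factors through $(\Z/p\Z)^{g-1}$. In characteristic $p$, we have $f(z)^p=f(1)^p$ for every point $z$ of $\mu_p^g$. Therefore
\[
\prod_{x\in(\Z/p\Z)^g}\big(T-f(h(x))\big)=\prod_{x\in(\Z/p\Z)^{g-1}}\big(T-f(h(x))\big)^p=(T-f(1))^{p^g}=\det(T-f).
\]
The same holds for the transpose. So $h$ satisfies the KM+D condition, while $n_B(h)\ne0$.
\end{proof}

\begin{thebibliography}{CSX}

\bibitem[BS]{BS} Bardoe, M.; Sin, P. The permutation modules for $\GL(n+1,\F_q)$ acting on $\bP^n(\F_q)$ and $\F_q^{n+1}$. J. London Math. Soc. (2) 61 (2000), 58--80.

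\bibitem[CN]{CN} Chai, C.-L.; Norman, P. Bad reduction of the Siegel moduli scheme of genus two with $\Gamma_0(p)$-level structure. Amer. J. Math. 112 (1990), 1003--1071.

\bibitem[CSX]{CSX} Chandler, D.; Sin, P.; Xiang, Q. The invariant factors of the incidence matrices of points and subspaces in $PG(n,q)$ and $AG(n,q)$. arXiv:math/0312506.

\bibitem[DP]{DP} De Concini, C.; Procesi, C. A characteristic free approach to invariant theory. Adv. Math. 21 (1976), 330--354.

\bibitem[D]{D} Donkin, S. On tilting modules for algebraic groups. Math. Z. 212 (1993), 39--60.

\bibitem[DG]{DG} Donkin, S.; Geranios, H. Composition factors of tensor products of truncated symmetric powers. arXiv:1704.02413.

\bibitem[F]{F} Frimu, A. $\Gamma(p)$-level structure on $p$-divisible groups. Ph.D. thesis, California Institute of Technology, 2019.

\bibitem[Gr]{Gr} Green, J. A. Polynomial representations of $\GL_n$. Lecture Notes in Math. 830, Springer, 1980.

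\bibitem[G]{G} Guan, C. Full level structure on some group schemes. arXiv:2008.12400.

\bibitem[HK]{HK} Harris, J.; Kuhn, N. Stable decompositions of classifying spaces of finite abelian $p$-groups. Math. Proc. Cambridge Philos. Soc. 103 (1988), 427--449.

\bibitem[HU]{HU} Howe, R.; Umeda, T. The Capelli identity, the double commutant theorem, and multiplicity-free actions. Math. Ann. 290 (1991), 565--619.

\bibitem[H]{H} Humphreys, J. E. Modular representations of finite groups of Lie type. London Math. Soc. Lecture Note Ser. 326, Cambridge University Press, 2006.

\bibitem[Ja]{Ja} James, G. D. Representations of general linear groups. London Math. Soc. Lecture Note Ser. 94, Cambridge University Press, 1984.

\bibitem[J]{J} Jantzen, J. C. Representations of algebraic groups. Second edition, Amer. Math. Soc., 2003.

\bibitem[KM]{KM} Katz, N.; Mazur, B. Arithmetic moduli of elliptic curves. Ann. of Math. Stud. 108, Princeton University Press, 1985.

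\bibitem[KW]{KW} Kottwitz, R.; Wake, P. Primitive elements for $p$-divisible groups. arXiv:1510.02814.

\bibitem[S]{S} Smith, S. D. Irreducible modules and parabolic subgroups. J. Algebra 75 (1982), 286--289.

\bibitem[W]{W} Wake, P. Full level structures revisited: pairs of roots of unity. arXiv:1506.01750.

\end{thebibliography}
\end{document}
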